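\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
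\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Exceptional primes for the local-global principle\\ for isogenies of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a prime $\ell$ exceptional for a number field $K$ if some abelian surface over $K$ has irreducible $\ell$-torsion, but admits an $\ell$-isogeny modulo almost every prime. We prove unconditionally that, when $K$ is $\Q$ or a compositum of quadratic fields, only $O(x^{1/2+\varepsilon})$ primes $\ell\le x$ congruent to $23$, $47$ or $59$ modulo $60$ are exceptional. No assumption is made on the endomorphisms, the reduction or the height of the surfaces. Over these fields, the uniformity conjecture of Lombardo and Verzobio therefore holds on a set of primes of density $3/16$. Over an arbitrary number field we give a class number criterion that rules out individual primes. Finally, we determine the primes $\ell\geq 7$ at which a twist of the square of a CM elliptic curve violates the local-global principle over $\Q$: they are those congruent to $5$ modulo $8$ or to $7$ modulo $12$.
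\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$ and let $\ell$ be a prime. By an $\ell$-isogeny we mean an isogeny whose kernel has order $\ell$. An $\ell$-isogeny defined over $K$ specialises to one on almost every reduction of $A$, and it is natural to ask how much of the converse is true. The problem is modelled on the one studied by Katz \cite{Katz} for torsion points. For elliptic curves it was introduced by Sutherland \cite{Sutherland} and developed in \cite{Anni,BC}; in particular, Anni proved that over a given number field the converse fails for only finitely many $\ell$. Abelian surfaces were considered by Cullinan \cite{Cullinan} and Banwait \cite{Banwait}, and then systematically by Lombardo and Verzobio \cite{LV}, whose terminology we adopt.

Let $A/K$ be an abelian surface. The pair $(A,\ell)$ is a \textbf{strong counterexample} if all but finitely many reductions of $A$ have an $\ell$-isogeny over their residue field, while $A[\ell]$ is an irreducible Galois module. We call $\ell$ \textbf{exceptional for $K$} if such a surface exists.

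\begin{question}\label{question}
Which primes are exceptional for a given number field?
\end{question}

Lombardo and Verzobio classified the possible Galois images of strong counterexamples. They bounded $\ell$ in terms of $K$ for the surfaces with $\End_K(A)\neq\Z$, and excluded semistable surfaces over $\Q$ for $\ell\neq 5$. They also found that every prime $\ell>5$ with $\ell\equiv 5\pmod 8$ is exceptional for $\Q$ \cite[Proposition 1.5]{LV}. Their examples have complex multiplication, and they proposed that this is unavoidable.

\begin{conjecture}[{\cite[Conjecture 2.2]{LV}}]\label{conj}
If $(A/K,\ell)$ is a strong counterexample and $\ell$ is large enough in terms of $K$, then $A_{\Kbar}$ is isogenous to the square of a CM elliptic curve.
\end{conjecture}

The conjecture is a relative of Serre's uniformity question. As explained in \cite[\S2.1]{LV}, the methods of that paper say little about generic surfaces, those with $\End_{\Kbar}(A)=\Z$. To the best of our knowledge, not a single prime $\ell\ge5$ has been shown to be non-exceptional for $\Q$. Our main result provides a set of such primes of positive density. We call a number field \textbf{multiquadratic} if it is $\Q$ or a compositum of quadratic fields.

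\begin{theorem}\label{thm:main}
Let $K$ be a multiquadratic field and let $\varepsilon>0$. The number of primes $\ell\le x$ with $\ell\equiv 23,47,59\pmod{60}$ that are exceptional for $K$ is $O_{K,\varepsilon}(x^{1/2+\varepsilon})$.
\end{theorem}

Thus, for a set of primes of density $3/16$, the local existence of $\ell$-isogenies implies the reducibility of $A[\ell]$ for \textit{every} abelian surface $A/K$. The three residue classes consist of the primes $\ell\geq 7$ for which $\F_\ell^\times$ has no element of order $3$, $4$ or $5$. Within these classes we can also treat individual primes, over any number field. We write $h_K$ for the class number of $K$.

\begin{theorem}\label{thm:criterion}
Let $K$ be a number field and let $\ell\equiv 23,47,59\pmod{60}$ be a prime unramified in $K$. If $h_{K(\sqrt{-\ell})}/h_K$ is coprime to $(\ell-1)/2$, then $\ell$ is not exceptional for $K$. In particular, no prime $\ell>11$ for which $(\ell-1)/2$ is prime is exceptional for $\Q$.
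\end{theorem}

The method gives information on the other primes $\ell\equiv3\pmod 4$ as well. Group theory allows a strong counterexample to have a Galois image of order $(\ell-1)^3$, whereas Conjecture \ref{conj} predicts order $O(\ell^2)$. We confirm the prediction for almost all these primes.

\begin{theorem}\label{thm:size}
Let $K$ be a multiquadratic field and let $\varepsilon>0$. For all but $O_{K,\varepsilon}(x^{1/2+\varepsilon})$ primes $\ell\le x$ with $\ell\equiv3\pmod4$, every strong counterexample $(A/K,\ell)$ satisfies $[K(A[\ell]):K]\le 30(\ell-1)^2$.
\end{theorem}

Our last result settles the case that Conjecture \ref{conj} sets aside.

\begin{theorem}\label{thm:cm}
Let $\ell\ge7$ be a prime. There is a strong counterexample $(A/\Q,\ell)$ with $A$ geometrically isogenous to the square of a CM elliptic curve if and only if $\ell\equiv5\pmod 8$ or $\ell\equiv 7\pmod{12}$.
\end{theorem}

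For $K=\Q$ and $\ell\geq 7$, Question \ref{question} now stands as follows.
\begin{center}
\begin{tabular}{l|c|l}
Primes & Density & Status\\ \hline
$\ell\equiv5\pmod 8$ & $1/4$ & all exceptional, by \cite{LV}\\
$\ell\equiv7\pmod{12}$ & $1/4$ & all exceptional, by Theorem \ref{thm:cm}\\
$\ell\equiv23,47,59\pmod{60}$ & $3/16$ & almost all non-exceptional, by Theorem \ref{thm:main}\\
$\ell\equiv1\pmod 8$ or $\ell\equiv11\pmod{60}$ & $5/16$ & no counterexample from a CM square
\end{tabular}
\end{center}
We do not prove Conjecture \ref{conj} in full, and Remark \ref{rem:limits} explains where the argument stops. By Theorem \ref{thm:cm}, the conjecture implies that the exceptional primes for $\Q$ have density exactly $1/2$.

Let us describe the proof of Theorem \ref{thm:main}. For $\ell\equiv3\pmod4$, the module $A[\ell]$ of a strong counterexample is induced from a quartic extension of $K$, over which one has no control as $A$ varies. However, the determinant of a suitable plane in $A[\ell]$ yields a character of the absolute Galois group of $K(\sqrt{-\ell})$, and this field does not depend on $A$. In our three residue classes a power of this character is non-trivial and everywhere unramified, which gives Theorem \ref{thm:criterion}. Its values at small primes are reductions of multiplicatively independent Weil numbers of small height. For $K=\Q$ they lie in a subgroup of $\F_\ell^\times$ of order at most $h_{\Q(\sqrt{-\ell})}\ll\ell^{1/2}\log\ell$, and this can happen for few primes $\ell$. There are so few Weil numbers of small height that we can sum over all of them, which makes the bound independent of $A$.

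\paragraph{Related work.}
The comparison of an almost unramified character with Frobenius eigenvalues goes back to Mazur \cite{Mazur} and Momose \cite{Momose}. Our two counting lemmas adapt, respectively, the pigeonhole argument of Matthews \cite{Matthews} and Erd\H{o}s--Murty \cite{EM}, and Linnik's large sieve argument in the form given by Duke and Kowalski \cite{DK}. It is remarked in \cite[\S6]{LV}, without details, that twists of the square of $y^2=x^3+1$ give further counterexamples; Proposition \ref{prop:existence} constructs such a family.

Turcas \cite{Turcas} has recently deduced Serre's uniformity for elliptic curves from the Bombieri--Lang conjecture. He also reports an announcement by Alp\"oge of a proof of the latter, released without the proofs \cite[\S1.4]{Turcas}. One expects results of that strength to yield Conjecture \ref{conj} as well. We use none of them, and Theorem \ref{thm:criterion} already applies to $\ell=23$.

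\subsection{Notation}
For a number field $K$ we write $G_K$ for its absolute Galois group, $\Cl_K$ for its class group and $D_K$ for its discriminant. Everywhere unramified characters of $G_K$ are identified with characters of $\Cl_K$ through the arithmetic Frobenius. The mod-$\ell$ cyclotomic character is $\chi_\ell$, the image of $G_K$ in $\GL(A[\ell])$ is $G_\ell$, and $V_\ell(A)=T_\ell(A)\otimes\Q_\ell$. An eigenvalue of a matrix over $\F_\ell$ is called \textbf{rational} if it lies in $\F_\ell$.

The multiplier of a symplectic similitude $g$ is $\lambda(g)$, so that $\det g=\lambda(g)^2$ in dimension $4$. For $G\le\GSp_4(\F_\ell)$ we put
\[
G^1=\{g\in G:\lambda(g)=1\},\qquad G^\square=\{g\in G:\lambda(g)\in\F_\ell^{\times2}\}.
\]
For each $\ell$ we fix an embedding $\overline\Q\hookrightarrow\overline\Q_\ell$, and denote by $\overline\beta\in\overline\F_\ell$ the reduction of an $\ell$-adically integral number $\beta$.

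\subsection{Structure of the paper}
Section \ref{sec:prelim} recalls the facts we need on Galois representations and on $\SL_2(\F_\ell)$. In Section \ref{sec:groups} we attach a character to each possible Galois image when $\ell\equiv3\pmod4$. Section \ref{sec:class} relates this character to class groups and proves Theorem \ref{thm:criterion}. Theorems \ref{thm:main} and \ref{thm:size} are proved in Section \ref{sec:count}, and Theorem \ref{thm:cm} in Section \ref{sec:cm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Galois representations}

\begin{definition}
A subgroup of $\GL_n(\F_\ell)$ is \textbf{Hasse} if it is irreducible and each of its elements has a rational eigenvalue.
\end{definition}

\begin{lemma}[{\cite[Lemma 1.2 and Corollary 2.5]{LV}}]\label{lem:hasse}
The pair $(A,\ell)$ is a strong counterexample precisely when $G_\ell$ is Hasse. In that case $G_K$ preserves a symplectic form on $A[\ell]$ up to the multiplier $\chi_\ell$.
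\end{lemma}

The form is the Weil pairing of a polarisation of minimal degree, whose kernel meets the irreducible module $A[\ell]$ trivially. Since we allow arbitrary reduction, we also need the following consequence of Grothendieck's work.

\begin{lemma}\label{lem:local}
Let $A$ be an abelian surface over a number field $F$ and let $w\nmid\ell$ be a prime of $F$ of norm $N$.
\begin{enumerate}
\item The eigenvalues on $V_\ell(A)$ of an element of inertia at $w$ are roots of unity of order dividing $120$.
\item The characteristic polynomial on $V_\ell(A)$ of any lift of the Frobenius at $w$ lies in $\Z[T]$, and its roots have the form $\alpha_1,N/\alpha_1,\alpha_2,N/\alpha_2$. For each root, all complex conjugates have the same absolute value. The Galois group of the polynomial has order at most $8$ and exponent dividing $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use \cite[Expos\'e IX, \S\S2--4]{SGA7}. An element of inertia is quasi-unipotent and its characteristic polynomial lies in $\Z[T]$. The order $m$ of an eigenvalue therefore satisfies $\varphi(m)\le4$, which implies $m\mid120$.

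For (2), let $J$ be the open subgroup of inertia that acts unipotently. The given lift and $J$ topologically generate the Galois group of a finite, totally ramified extension of $F_w$, over which $A$ is semistable. The characteristic polynomial is then the product of those of the three graded pieces of the weight filtration. These have integer coefficients, and their roots have absolute values $1$, $N^{1/2}$ and $N$ respectively. The roots pair off as stated because Frobenius is a symplectic similitude with multiplier $N$. The Galois group respects this pairing, so it embeds in the dihedral group of order $8$.
\end{proof}

\subsection{Group theory}
From the classification in \cite{LV} we take only one statement.

\begin{theorem}[{\cite[Theorem 3.2]{LV}}]\label{thm:sp4}
If $\ell\equiv3\pmod4$, then $\Sp_4(\F_\ell)$ has no Hasse subgroup.
\end{theorem}

\begin{lemma}\label{lem:sl2}
Let $\ell\equiv3\pmod4$.
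\begin{enumerate}
\item An element of $\SL_2(\F_\ell)$ of $2$-power order with a rational eigenvalue equals $\pm\Id$.
\item A subgroup of $\SL_2(\F_\ell)$ without elements of order $4$ lies in a Borel subgroup or in a non-split Cartan subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
The element in (1) is semisimple, and its eigenvalues are $1,1$ or $-1,-1$ because $4\nmid\ell-1$. The projective image of the group in (2) has odd order, so the claim follows from Dickson's classification \cite[\S2]{Serre}.
\end{proof}

\section{Hasse subgroups of \texorpdfstring{$\GSp_4(\F_\ell)$}{GSp4} for \texorpdfstring{$\ell\equiv3\pmod4$}{l = 3 mod 4}}\label{sec:groups}

The maximal groups in the next proposition are described in \cite[\S\S4--5]{LV}. We derive the properties we need directly from Theorem \ref{thm:sp4}. The essential one is (2).

\begin{proposition}\label{prop:group}
Let $\ell\ge7$ be congruent to $3$ modulo $4$ and let $G$ be a Hasse subgroup of $\GSp_4(\F_\ell)$. Then $[G:G^\square]=2$, and $V=\F_\ell^4$ is the direct sum of two $G^\square$-stable planes $V_1,V_2$ that are exchanged by $G\setminus G^\square$. The character
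\[
\delta:G^\square\to\F_\ell^\times,\qquad \delta(h)=\frac{\det(h\mid V_1)}{\lambda(h)},
\]
has the following properties:
\begin{enumerate}
\item $\delta(ghg^{-1})=\delta(h)^{-1}$ for $h\in G^\square$ and $g\in G\setminus G^\square$;
\item $\delta^2\ne1$;
\item $|G|\le(\ell-1)^2\ord(\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Adjoining the scalars preserves the Hasse property, and $\delta$ will be trivial on them. We may therefore assume that $G$ contains the scalars, so that $G^\square=\F_\ell^\times G^1$. This group is reducible by Theorem \ref{thm:sp4}, hence has index $2$. Clifford's theorem gives the decomposition, with $V_1$ and $V_2$ irreducible under $G^1$. Property (1) follows from $\det(h\mid V_1)\det(h\mid V_2)=\lambda(h)^2$. Let $H_i$ be the image of $G^1$ in $\GL(V_i)$. Conjugation by an element of $G\setminus G^\square$ shows that $H_1\cong H_2$.

\smallskip\noindent\textit{The plane $V_1$ is isotropic.}
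Otherwise both planes are non-degenerate, and $H_i\le\SL(V_i)$. Let $P$ be a Sylow $2$-subgroup of $G^1$. By Lemma \ref{lem:sl2}(1), each element of $P$ acts as $\pm\Id$ on $V_1$ or on $V_2$. A group is never the union of two proper subgroups, so $P$ acts through $\{\pm\Id\}$ on one of the planes. As $H_1\cong H_2$, neither group has an element of order $4$. Being irreducible, both lie in non-split Cartan subgroups by Lemma \ref{lem:sl2}(2). In such a subgroup only the scalars have a rational eigenvalue. Hence $G^1$ is the union of the two proper subgroups that act by scalars on $V_1$ and on $V_2$, a contradiction.

\smallskip\noindent\textit{Proof of (3).}
We now have $V_2\cong V/V_1\cong V_1^\vee$ as $G^1$-modules. Therefore $G^1\cong H_1$, and every element of $H_1$ has rational eigenvalues. Let $S=H_1\cap\SL(V_1)$. By Lemma \ref{lem:sl2}, this group lies in a Borel subgroup or consists of scalars. It is normal in the irreducible group $H_1$, so it acts semisimply and is diagonalisable. Thus $|S|\le\ell-1$. Since $\delta$ is the determinant on $H_1$, we obtain $|G|=(\ell-1)|H_1|\le(\ell-1)^2\ord(\delta)$.

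\smallskip\noindent\textit{Proof of (2).}
Suppose that $\delta^2=1$, so that $[H_1:S]\le2$. If $S$ were scalar, $H_1$ would be generated by scalars and one further element, and would fix a line. So $S$ has exactly two stable lines, and $H_1\setminus S$ is non-empty and exchanges them. It follows that $H_1$ is absolutely irreducible, and that the elements of $H_1\setminus S$ have characteristic polynomial $T^2-1$. Every element of $H_1$ then has the same characteristic polynomial as its inverse, and $V_2\cong V_1$ by the Brauer--Nesbitt theorem.

Write $V=V_1\otimes U$, with $G^1$ acting on the first factor. The linear span of $G^\square$ is the algebra $\End(V_1)\otimes1$. An element $g\in G\setminus G^\square$ normalises it, so $g=m\otimes u$ by the Skolem--Noether theorem. Since $g^2\in G^\square$, the matrix $u^2$ is a scalar $c$. An eigenline of $u$ would give a $G$-stable plane, so $c$ is not a square. For every $h\in H_1$ the element $hm\otimes u$ of $G$ has a rational eigenvalue. Hence $hm$ has an eigenvalue in $\F_\ell^\times\sqrt c$. Its other eigenvalue is the Galois conjugate, so $\operatorname{tr}(hm)=0$. As $H_1$ spans $\End(V_1)$, this forces $m=0$, which is absurd.
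\end{proof}

\section{Strong counterexamples and class groups}\label{sec:class}

In this section $(A/K,\ell)$ is a strong counterexample, where $\ell\ge7$ is congruent to $3$ modulo $4$ and unramified in $K$. We set $F=K(\sqrt{-\ell})$. By Lemma \ref{lem:hasse}, the preimage of $G_\ell^\square$ in $G_K$ is $G_F$. Proposition \ref{prop:group} thus provides a character $\delta:G_F\to\F_\ell^\times$, and we put
\[
\eta=\delta^{30}.
\]
The values of $\eta$ are squares, so its order divides the odd number $(\ell-1)/2$.

\subsection{An unramified character}

\begin{proposition}\label{prop:unram}
The character $\eta$ is everywhere unramified, and it is trivial on the image of $\Cl_K$ in $\Cl_F$. If $\ell\equiv23,47,59\pmod{60}$, then $\eta\neq1$.
\end{proposition}
\begin{proof}
Having odd order, $\eta$ is unramified at the infinite places. Let $w$ be a finite place of $F$ and let $\sigma$ belong to an inertia group $I_w$.

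If $w\nmid\ell$, then $\chi_\ell(\sigma)=1$, so $\delta(\sigma)$ is a product of two eigenvalues of $\sigma$. Lemma \ref{lem:local}(1) gives $\eta(\sigma)^4=1$, hence $\eta(\sigma)=1$.

If $w\mid\ell$, let $v$ be the place of $K$ below $w$. The extension $F/K$ is ramified at $v$, so we can choose $\tau\in I_v\setminus I_w$. Tame inertia is abelian, hence $\tau\sigma\tau^{-1}\sigma^{-1}$ lies in the wild inertia group. This is a pro-$\ell$ subgroup of $I_w$, on which $\eta$ is trivial. By Proposition \ref{prop:group}(1) we get $\eta(\sigma)^{-2}=1$, and again $\eta(\sigma)=1$.

Proposition \ref{prop:group}(1) also shows that ideals conjugate over $K$ have inverse images under $\eta$. On an ideal coming from $K$ we therefore have $\eta^2=1$, and so $\eta=1$. Finally, $\delta^2$ is non-trivial of order dividing $(\ell-1)/2$. In the three given classes this number is prime to $15$, so $\eta=(\delta^2)^{15}\neq1$.
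\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Since $F/K$ is ramified, $h_K$ divides $h_F$. The odd part of $\Cl_K$ injects into $\Cl_F$, because extension of ideals followed by the norm is squaring. If $\ell$ is exceptional, Proposition \ref{prop:unram} shows that $\ord(\eta)>1$ divides both $h_F/h_K$ and $(\ell-1)/2$. This proves the first statement.

Now let $K=\Q$ and suppose that $p=(\ell-1)/2$ is a prime greater than $5$. Then $\ell$ lies in one of the three classes. By Dirichlet's class number formula, $h_F\le\sum_{a=1}^{p}\left(\frac a\ell\right)$. The sum is less than $p$: indeed $2p\equiv-1\pmod\ell$, so $2$ or $p$ is a non-residue. Hence $h_F$ is prime to $p$.
\end{proof}

\begin{example}
There are seventeen primes below $500$ in the three classes:
\[
23,\ 47,\ 59,\ 83,\ 107,\ 167,\ 179,\ 227,\ 239,\ 263,\ 347,\ 359,\ 383,\ 419,\ 443,\ 467,\ 479.
\]
None is exceptional for $\Q$. The number $(\ell-1)/2$ is prime unless $\ell=239,419,443$. In those cases it equals $119,209,221$, while the class numbers are $15,9,5$.
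\end{example}

\subsection{Descent to a quadratic field}

From now until the end of Section \ref{sec:count}, the field $K$ is multiquadratic of degree $d$. The following sets depend on $d$, but neither on $A$ nor on $\ell$.

\begin{definition}\label{def:B}
For a prime $q$, let $\mathcal B(q)$ be the set of $\beta\in\overline\Q^\times$ such that:
\begin{enumerate}
\item $\beta$ has degree at most $8^d$ and is not a root of unity;
\item all complex conjugates of $\beta$ have the same absolute value;
\item $q^d\beta$ and $q^d\beta^{-1}$ are algebraic integers.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:descent}
Suppose that $\eta\neq1$. There exist a quadratic field $k\subseteq F$, not contained in $K$, and a non-trivial character $\psi:\Cl_k\to\F_\ell^\times$ of odd order, with the following property. If $\fq$ is an ideal of $k$ of prime norm $q\neq\ell$ and $\psi(\fq)\neq1$, then $\psi(\fq)=\overline\beta^{\,30}$ for some $\beta\in\mathcal B(q)$.
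\end{proposition}
\begin{proof}
The group $\Gal(F/\Q)$ has exponent $2$, so the odd part of $\Cl_F$ is the direct sum of its eigenspaces. Each eigenspace is fixed by $\Gal(F/k)$ for some quadratic subfield $k$. On that eigenspace, the norm to $k$ followed by extension of ideals is the $d$-th power map, which is bijective. Hence the odd part of $\Cl_F$ is generated by classes that come from quadratic subfields. We can therefore choose $k$ so that
\[
\psi(\mathfrak a)=\eta(\mathfrak a\OO_F)
\]
is a non-trivial character of $\Cl_k$. By Proposition \ref{prop:unram} we have $k\not\subseteq K$.

Let $\fq$ be as in the statement. Write $\fq\OO_F=w_1\cdots w_r$ as a product of primes, not necessarily distinct, and let $N_j$ be the norm of $w_j$. Then $r\le d$ and $N_1\cdots N_r=q^d$. Choose a lift of Frobenius at each $w_j$. Its two eigenvalues on $V_1$ are the reductions of roots $\alpha_j,\alpha'_j$ of the polynomial in Lemma \ref{lem:local}(2). By the definition of $\delta$,
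\[
\psi(\fq)=\overline\beta^{\,30},\qquad\text{where}\quad\beta=\prod_{j=1}^r\frac{\alpha_j\alpha_j'}{N_j}.
\]
The numbers $q^d\beta=\prod\alpha_j\alpha'_j$ and $q^d\beta^{-1}=\prod(N_j/\alpha_j)(N_j/\alpha_j')$ are algebraic integers. By the same lemma, $\beta$ satisfies condition (2) of Definition \ref{def:B} and lies in a Galois extension of $\Q$ of degree at most $8^d$ whose group has exponent dividing $4$.

Suppose that $\beta$ is a root of unity of order $m$. Then $(\Z/m\Z)^\times$ has exponent dividing $4$, so $m\mid240$. This gives $\psi(\fq)^8=1$, hence $\psi(\fq)=1$, contrary to our assumption.
\end{proof}

\section{Counting exceptional primes}\label{sec:count}

\subsection{Orders of Weil numbers modulo \texorpdfstring{$\ell$}{l}}

\begin{lemma}\label{lem:orders}
There is a constant $c=c(d)\geq 1$ with the following property. Let $t\ge1$ be an integer and let $z,Y\ge2$. Consider the primes $\ell$ for which there are distinct primes $q_1,\dots,q_t\le z$, different from $\ell$, and elements $\beta_i\in\mathcal B(q_i)$, such that $\overline\beta_1^{\,30},\dots,\overline\beta_t^{\,30}$ generate a group of order at most $Y$. The number of such $\ell$ is $O_{d,t}(z^{ct}Y^{1+1/t})$.
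\end{lemma}
\begin{proof}
Let $\beta\in\mathcal B(q)$. Taking norms in Definition \ref{def:B}(3), we see that the common absolute value of its conjugates lies between $q^{-d}$ and $q^d$. So $q^d\beta^{\pm1}$ are algebraic integers of degree at most $8^d$, with all conjugates bounded by $q^{2d}$. Counting minimal polynomials gives $|\mathcal B(q)|\le q^{c_0}$ for some $c_0=c_0(d)$.

If $\beta$ were an algebraic unit, its conjugates would have absolute value $1$, and it would be a root of unity by Kronecker's theorem. Thus $\beta$ has non-zero valuation at some place above $q$, and it is a unit away from $q$. Consequently $\beta_1,\dots,\beta_t$ are multiplicatively independent.

Let $\ell$ be as in the statement. There are more than $Y$ integer vectors in $[0,Y^{1/t}]^t$. By the pigeonhole principle there is a non-zero $e\in\Z^t$, with $|e_i|\le Y^{1/t}$, such that $\prod\overline\beta_i^{\,30e_i}=1$. Then $\ell$ divides the norm of
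\[
\gamma=\Big(\prod_i q_i^{30d|e_i|}\Big)\Big(\prod_i\beta_i^{30e_i}-1\Big).
\]
This is a non-zero algebraic integer of degree at most $8^{dt}$, whose conjugates are bounded by $2z^{60dtY^{1/t}}$. Its norm has $O_{d,t}(Y^{1/t}\log z)$ prime factors. There are at most $z^{(c_0+1)t}$ choices for the pairs $(q_i,\beta_i)$ and $O_t(Y)$ choices for $e$, so we may take $c=c_0+2$.
\end{proof}

\subsection{Class characters at small primes}

To apply Lemma \ref{lem:orders} we need $\psi$ to be non-trivial at several small primes. This fails for very few quadratic fields.

\begin{lemma}\label{lem:sieve}
Fix $\kappa>0$ and an integer $t\ge1$, and let $X\geq 3$. Call a quadratic field $k$ with $|D_k|\le X$ \textbf{bad} if $\Cl_k$ has a non-trivial character $\psi$ of odd order such that at most $t$ primes $q\le X^\kappa$ are norms of ideals $\fq$ with $\psi(\fq)\neq1$. The number of bad fields is $O_{\kappa,t}\big((\log X)^{C}\big)$, where $C$ depends only on $\kappa$.
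\end{lemma}
\begin{proof}
We may assume that $X$ is large. The condition depends only on $\ker\psi$, so we may take $\psi$ to be complex-valued. Put $z=X^\kappa$, and write $a_\rho(n)$ for the Dirichlet coefficients of the $L$-function of an Artin representation $\rho$ of $G_\Q$.

Let $k$ be bad, and let $\omega_k$ be its quadratic character. The conjugate of $\psi$ is $\psi^{-1}\neq\psi$, so $\Ind_k^\Q\psi$ is irreducible and self-dual. It has conductor $|D_k|$ and determinant $\omega_k$. For all but at most $t$ primes $q\le z$,
\[
a_{\Ind\psi}(q)=\sum_{N\fq=q}\psi(\fq)=1+\omega_k(q).
\]
Hence one of the two representations $\rho\in\{\omega_k,\Ind_k^\Q\psi\}$ satisfies
\begin{equation}\label{eq:large}
\Big|\sum_{q\le z}a_\rho(q)\Big|\ge\frac{\pi(z)}3.
\end{equation}
Choose such a $\rho$ for each bad field. Since $\det\rho$ determines $k$, we obtain pairwise non-isomorphic representations. Let $R$ be their number. Their coefficients are real and bounded by the divisor function.

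Set $m=\lceil12/\kappa\rceil$ and $N=z^m\ge X^{12}$, and let $\mathcal N$ be the set of products of $m$ distinct primes up to $z$. Then $|\mathcal N|\asymp\pi(z)^m\gg N/(\log X)^m$. By multiplicativity,
\[
\sum_{n\in\mathcal N}a_\rho(n)=\frac1{m!}\Big(\sum_{q\le z}a_\rho(q)\Big)^m+O\big(\pi(z)^{m-1}\big).
\]
By \eqref{eq:large} this sum has absolute value $\gg|\mathcal N|$. Let $c_\rho$ be its sign. Summing over $\rho$ and applying the Cauchy--Schwarz inequality in $n$, we find
\begin{equation}\label{eq:CS}
R^2|\mathcal N|\ll\sum_{n\ge1}\mu(n)^2e^{-n/N}\Big(\sum_\rho c_\rho a_\rho(n)\Big)^2\le\sum_{\rho,\rho'}|S(\rho,\rho')|,
\end{equation}
where $S(\rho,\rho')=\sum_n\mu(n)^2a_\rho(n)a_{\rho'}(n)e^{-n/N}$. The mean square of the divisor function gives $S(\rho,\rho)\ll N(\log X)^3$.

Let $\rho\neq\rho'$. By Mackey's formula, $\rho\otimes\rho'$ is a sum of representations induced from one-dimensional characters. None of these characters is trivial, because $\rho\otimes\rho'$ has no non-zero invariant vector. Thus $L(s,\rho\otimes\rho')$ is a product of entire Hecke $L$-functions, of total degree at most $4$ and conductor at most $X^4$. The convexity bound \cite[Chapter 5]{IK} shows that it is $O(X|s|)$ for $\operatorname{Re}s\ge3/4$. Moreover,
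\[
\sum_n\mu(n)^2a_\rho(n)a_{\rho'}(n)n^{-s}=L(s,\rho\otimes\rho')H(s),
\]
where the Euler factors of $H$ are polynomials in $q^{-s}$. In the same half-plane they are $1+O(q^{-3/2})$ at unramified primes and $1+O(q^{-3/4})$ at ramified ones. So $H$ is holomorphic and $O(X)$ there. Mellin inversion and a shift of contour give
\[
S(\rho,\rho')=\frac1{2\pi i}\int_{\operatorname{Re}s=3/4}L(s,\rho\otimes\rho')H(s)\Gamma(s)N^s\,ds\ll X^2N^{3/4}\le\frac NX.
\]
Inserting these estimates into \eqref{eq:CS} and dividing by $N$, we obtain
\[
\frac{R^2}{(\log X)^m}\ll R(\log X)^3+\frac{R^2}X.
\]
For large $X$ the last term is absorbed by the left-hand side, and $R\ll(\log X)^{m+3}$.
\end{proof}

\subsection{Proof of the main results}

\begin{theorem}\label{thm:eta}
Let $K$ be multiquadratic and let $\varepsilon>0$. Consider the primes $7\le\ell\le x$ that are congruent to $3$ modulo $4$ and unramified in $K$. For all but $O_{K,\varepsilon}(x^{1/2+\varepsilon})$ of them, every strong counterexample $(A/K,\ell)$ has $\eta=1$.
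\end{theorem}
\begin{proof}
Fix an integer $t\ge1/\varepsilon$ and put $\kappa=\varepsilon/(4ct)$, with $c$ as in Lemma \ref{lem:orders}. For each $\ell\le x$ that admits a strong counterexample with $\eta\neq1$, choose $k$ and $\psi$ as in Proposition \ref{prop:descent}. We have $k=\Q(\sqrt{-a\ell})$ for one of the finitely many squarefree integers $a$ with $\sqrt a\in K$. Hence $|D_k|\le X:=C_Kx$ for a constant $C_K$. The field $k$ determines $\ell$, which is the only prime ramified in $k$ and not in $K$. By Lemma \ref{lem:sieve}, after discarding $O((\log x)^C)$ primes we may assume that $k$ is not bad.

There are then $t$ distinct primes $q_i\le X^\kappa$, different from $\ell$, and ideals $\fq_i$ of norm $q_i$ with $\psi(\fq_i)\neq1$. By Proposition \ref{prop:descent} we have $\psi(\fq_i)=\overline\beta_i^{\,30}$ with $\beta_i\in\mathcal B(q_i)$. These values lie in the image of $\psi$, whose order is at most $h_k\ll X^{1/2}\log X$. Lemma \ref{lem:orders} bounds the number of remaining primes by a constant times
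\[
X^{ct\kappa}\big(X^{1/2}\log X\big)^{1+1/t}\ll x^{1/2+\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:size}]
We may ignore $\ell=3$ and the primes ramified in $K$. If $\ell\equiv23,47,59\pmod{60}$, every strong counterexample has $\eta\neq1$ by Proposition \ref{prop:unram}. So Theorem \ref{thm:eta} implies Theorem \ref{thm:main}. In general $\eta=1$ means that $\ord(\delta)$ divides $30$, and Theorem \ref{thm:size} follows from Theorem \ref{thm:eta} and Proposition \ref{prop:group}(3).
\end{proof}

\begin{remark}\label{rem:limits}
If $3$ or $5$ divides $\ell-1$, then $\delta^2$ may have order dividing $15$ and ramify at places of additive reduction, so that class numbers impose no restriction. Order $3$ does occur, in the surfaces of Proposition \ref{prop:existence}. We cannot exclude order $5$, and this is why the class $11$ modulo $60$ is missing from Theorem \ref{thm:main}. For $\ell\equiv1\pmod4$, the planes that appear in the large groups of \cite[Theorem 4.6]{LV} are non-degenerate, so the analogue of $\delta$ is trivial.
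\end{remark}

\section{Squares of CM elliptic curves}\label{sec:cm}

\subsection{Necessary conditions}

\begin{proposition}\label{prop:necessary}
Let $K$ be a number field with a real place and let $\ell\ge7$ be unramified in $K$. Let $(A/K,\ell)$ be a strong counterexample such that $A_{\Kbar}$ is isogenous to the square of a CM elliptic curve. Then $\ell\equiv5\pmod8$ or $\ell\equiv7\pmod{12}$.
\end{proposition}
\begin{proof}
Write $\mathcal E=\End_{\Kbar}(A)\otimes\Q\cong\operatorname{Mat}_2(M)$, with $M$ imaginary quadratic. The centre $M$ acts on the tangent space of $A$ through an embedding into $\Kbar$. So the elements of $G_K$ that fix the centre form the subgroup $G_{KM}$, which has index $2$ because $K$ has a real place.

Fix a polarisation over $K$. The Rosati-symmetric elements of $\mathcal E$ form a Galois-stable $\Q$-vector space $\mathcal H$ of dimension $4$, which contains $\Q$ and spans $\mathcal E$ over $M$. Each $\sigma\in G_K$ acts on $\mathcal H$ with finite order and fixes $\Q$. Elements of finite order in $\GL_3(\Q)$ have order dividing $12$, so $\sigma^{12}$ acts trivially on $\mathcal H$, and hence on $\mathcal E$. The commutant of $\mathcal E$ in $\End(V_\ell(A))$ is $M\otimes\Q_\ell$, so $\sigma^{12}$ acts as an element of this algebra. Let $V_\ell(A)\otimes\overline\Q_\ell=W\oplus W'$ be the decomposition into eigenspaces for $M$. Then $\sigma^{12}$ acts on $W$ and $W'$ as scalars $a$ and $b$, and its multiplier is $ab$.

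Suppose that $\ell\equiv1\pmod8$, and let $\sigma\in G_K\setminus G_{KM}$. It exchanges $W$ and $W'$, so its characteristic polynomial is $(T^2-\alpha)(T^2-\alpha')$, where $\alpha,\alpha'$ are the eigenvalues of $\sigma^2$ on $W$. We have $\alpha\alpha'=\lambda(\sigma)^2$ and $\alpha^6=(\alpha')^6$. Thus $\alpha,\alpha'=\lambda(\sigma)\xi^{\pm1}$ with $\xi^{12}=1$. A rational eigenvalue $y$ of $\sigma$ on $A[\ell]$ satisfies $y^2=\chi_\ell(\sigma)\overline\xi^{\,\pm1}$. In particular $\overline\xi\in\F_\ell^\times$. Its order divides $\gcd(12,\ell-1)$, which divides $(\ell-1)/2$. So $\overline\xi$ is a square, and therefore $\chi_\ell(\sigma)$ is a square. The elements $\sigma\notin G_{KM}$ generate $G_K$, and we contradict the surjectivity of $\chi_\ell$.

Suppose now that $\ell\equiv11\pmod{12}$, and use the notation of Section \ref{sec:class}. Since $\delta^2\neq1$ and $\gcd(12,\ell-1)=2$, there is $\sigma\in G_F$ with $\delta(\sigma^{12})\neq1$. The determinant of $\sigma^{12}$ on $V_1$ is then different from $\overline a\,\overline b$. Up to exchanging $a$ and $b$, its eigenvalues are therefore $\overline a,\overline a$ on $V_1$ and $\overline b,\overline b$ on $V_2$, where $\overline a\ne\overline b$ lie in $\F_\ell$. By Hensel's lemma, $\ell$ splits in $M$ and $T_\ell(A)$ is the direct sum of the two eigenspaces of $M$, whose reductions are $V_1$ and $V_2$. The stabiliser of $V_1$ is thus $G_{KM}$, so $F=KM$. This is impossible, since $\ell$ is ramified in $F$ and unramified in $KM$.
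\end{proof}

\subsection{A family of counterexamples}

\begin{proposition}\label{prop:existence}
For every prime $\ell\equiv7\pmod{12}$ there is a strong counterexample $(A/\Q,\ell)$ such that $A_{\overline\Q}$ is the square of the elliptic curve $E:y^2=x^3+1$.
\end{proposition}
\begin{proof}
Let $M=\Q(\sqrt{-3})$ and $k=\Q(\sqrt{3\ell})$, and denote conjugation in $k$ by a prime. Write $\ell=u^2+3v^2$ with $u,v\in\Z$. Choose a prime $p\nmid6\ell u$ that splits in $k$ as $\mathfrak p\mathfrak p'$, and an element $\gamma\in\OO_k$, prime to $\ell\mathfrak p'$, of valuation $1$ at $\mathfrak p$. Put
\[
b=\big(3v+\sqrt{3\ell}\big)\gamma^2,\qquad\text{so that}\qquad bb'=-3(u\gamma\gamma')^2.
\]
Then $b$ is a unit at $\ell$. The element $b/b'$ has valuation $2$ at $\mathfrak p$, so it is not a sixth power in $kM$. Let $E_b/k$ be the curve $y^2=x^3+b$, and let $A$ be its Weil restriction to $\Q$. We have $A[\ell]=\Ind_k^\Q E_b[\ell]$.

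For $\zeta\in\mu_6$ let $[\zeta]$ be the automorphism $(x,y)\mapsto(\zeta^2x,\zeta^3y)$ of $E$. Since $\ell\equiv1\pmod3$, there are a basis of $E[\ell]$ and an embedding $\mu_6\hookrightarrow\F_\ell^\times$ for which $[\zeta]=\operatorname{diag}(\zeta,\zeta^{-1})$. In this basis the matrix $\rho_E(\sigma)$ of $\sigma\in G_\Q$ is diagonal if $\sigma$ fixes $M$. Otherwise it is anti-diagonal with determinant $\chi_\ell(\sigma)$, so its square is $-\chi_\ell(\sigma)$. After choosing a sixth root of $b$, we identify $E_b[\ell]$ with $E[\ell]$, with $\sigma\in G_k$ acting as
\[
[c(\sigma)]\,\rho_E(\sigma),\qquad c(\sigma)=\sigma\big(\sqrt[6]b\big)\big/\sqrt[6]b.
\]
Note that $-1$ is not a square in $\F_\ell$, and that $\chi_\ell(\sigma)$ is a square exactly when $\sigma$ fixes $\sqrt{-\ell}$. The latter happens when $\sigma$ fixes both of the fields $k$ and $M$ pointwise, or neither.

\smallskip\noindent\textit{Rational eigenvalues.}
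Let first $\sigma\in G_k$. If $\sigma$ fixes $M$, it acts diagonally on $E_b[\ell]$. If not, its square on $E_b[\ell]$ is the scalar $-\chi_\ell(\sigma)$, which is a square in $\F_\ell$. In both cases $\sigma$ has a rational eigenvalue.

Let now $\sigma\notin G_k$. Its eigenvalues on $A[\ell]$ are the square roots of those of the diagonal matrix $[c(\sigma^2)]\rho_E(\sigma)^2$, so it suffices to show that the entries of this matrix are squares. An element $\zeta\in\mu_6$ is a square in $\F_\ell$ if and only if $\zeta^3=1$. With $r=\sqrt b$ we have
\[
c(\sigma^2)^3=\frac{\sigma^2(r)}r=\frac{\sigma\big(r\,\sigma(r)\big)}{r\,\sigma(r)}.
\]
As $r\,\sigma(r)$ is a square root of $bb'$, it is a rational multiple of $\sqrt{-3}$. Hence $c(\sigma^2)$ is a square in $\F_\ell$ if and only if $\sigma$ fixes $M$. If it does, the entries of $\rho_E(\sigma)^2$ are squares as well. If it does not, then $\chi_\ell(\sigma)$ is a square and $\rho_E(\sigma)^2=-\chi_\ell(\sigma)$ is a non-square. Either way the entries of the product are squares.

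\smallskip\noindent\textit{Irreducibility.}
Write $\rho_E=\operatorname{diag}(\phi_1,\phi_2)$ on $G_{kM}$, and let $c'$ be the sextic Kummer character of $b'$. As a $G_{kM}$-module, $A[\ell]=E_b[\ell]\oplus E_{b'}[\ell]$ is the sum of four lines, with characters
\[
\phi_1c,\qquad\phi_2c^{-1},\qquad\phi_1c',\qquad\phi_2(c')^{-1}.
\]
The curve $E$ has good ordinary reduction at $\ell$. On an inertia group of $kM$ above $\ell$ we therefore have $\{\phi_1,\phi_2\}=\{1,\chi_\ell\}$, and $\chi_\ell$ is non-trivial there because $\ell-1>2$. The characters $c$ and $c'$ are unramified above $\ell$, and $c\neq c'$ by the choice of $b$. So the four characters are distinct, and every $G_{kM}$-stable subspace is a sum of some of the four lines. The elements of $G_k\setminus G_{kM}$ exchange the two lines within each factor, and those of $G_\Q\setminus G_k$ exchange the factors. Thus $G_\Q$ permutes the lines transitively and $A[\ell]$ is irreducible. We conclude by Lemma \ref{lem:hasse}.
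\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cm}]
Necessity is Proposition \ref{prop:necessary}. Existence follows from Proposition \ref{prop:existence} when $\ell\equiv7\pmod{12}$, and from \cite[Proposition 1.5]{LV} when $\ell\equiv5\pmod8$.
\end{proof}

\end{document}
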